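# Random quotients at positive density and with arbitrary relator lengths preserve acylindrical and hierarchical hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott, Berlyne, Mangioni, Ng and Rasmussen showed that killing a fixed number of random walks of equal length asymptotically almost surely preserves acylindrical and hierarchical hyperbolicity. We prove the same conclusions for any finite family of walks, of arbitrary lengths $n_i$, with failure probability at most $C\sum_i e^{-\alpha n_i}$. In particular they hold at positive density. Finiteness is necessary: infinite families can give infinite quotients, but for finitely supported generating measures these are almost surely not acylindrically hyperbolic.

## 1. Introduction

Let $X$ be a $\delta$-hyperbolic Cayley graph of a group $G$, with respect to a possibly infinite generating set, on which $G$ acts acylindrically and non-elementarily. Every acylindrically hyperbolic group has such a graph [19], and every cobounded action of this kind is equivariantly quasi-isometric to one. Write $|g|=d(1,g)$, and let $\mathcal E(G)$ be the maximal finite normal subgroup.

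Call a countably supported probability measure $\mu$ on $G$ *admissible* if:

- the semigroup generated by its support contains two independent loxodromic elements;
- every finite subgroup normalised by $\Gamma_\mu=\langle\operatorname{supp}\mu\rangle$ lies in $\mathcal E(G)$;
- $\sum_g\mu(g)|g|<\infty$.

The *permissible* measures of [1] are the admissible measures whose support is bounded in $X$ and generates a group as a semigroup.

Fix a finite set $\mathcal M$ of admissible measures. A *random family* is a finite or countable family $(w_i)_{i\in I}$ of independent elements, where $w_i$ is the $n_i$-th step of a random walk driven by some $\mu_i\in\mathcal M$. Let $N$ be its normal closure.

### Previous results

The best general result I know is that of Abbott–Berlyne–Mangioni–Ng–Rasmussen [1]. Suppose the measures are permissible, $|I|$ is fixed, and all $n_i$ equal $n$. Then, with probability tending to $1$ as $n\to\infty$, the group $G/N$ is acylindrically hyperbolic, and it is a (relative) hierarchically hyperbolic group (HHG) if $G$ is one with top-level space $X$. They explain at the end of §5.2 that their method fails when one length is logarithmic in another. Choi–Talbott [7] study $\partial(X/N)$, again for a fixed number of relators of equal length.

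Positive density is known for special classes of groups. Ollivier [15] found the sharp threshold for torsion-free hyperbolic groups and relators of comparable lengths. Einstein–Krishna–Montee–Ng–Steenbock [9] found it for free products, in a different model. For free groups, a fixed number of relators of arbitrary lengths was treated by Olshanskii [17]; see also Champetier [6].

### New results

**Theorem A.** There are a constant $c>0$ and a function $\varepsilon(n)\to0$ such that, for every finite random family, the following hold with probability at least $1-\sum_{i\in I}\varepsilon(n_i)$.

1. $X/N$ is hyperbolic, and $G/N$ acts on it acylindrically and non-elementarily.
2. Modulo $\mathcal E(G)$, every $g\in N$ is a product of conjugates of some $w_{i_1}^{\pm1},\dots,w_{i_t}^{\pm1}$ with $c\,(n_{i_1}+\dots+n_{i_t})\le|g|$.
3. If $G$ is a (relative) HHG with top-level space $X$, then $G/N$ is an acylindrically hyperbolic (relative) HHG.

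Here $c$ and $\varepsilon$ depend only on $G$, $X$, $\mathcal M$ and, in (3), the hierarchical structure. If every $\mu\in\mathcal M$ has a finite exponential moment, in particular if the measures are permissible, one can take $\varepsilon(n)=Ce^{-\alpha n}$ with $\alpha>0$.

This improves the main theorems of [1] in four ways.

- **Density.** Under their hypotheses one can kill $e^{\alpha n/2}$ relators of length $n$.
- **Lengths.** No relation between the lengths is needed. One can kill $e^{\alpha m/2}$ relators of every length $m\in[n,n']$, for any $n'$.
- **Rate.** In both cases the failure probability is $O(e^{-\alpha n/2})$.
- **Measures.** Reversibility is not needed. For a fixed number of relators, a finite first moment replaces bounded support.

The exponential order cannot be improved. If $\mu$ has finite generating support and $C'$ is large, then $e^{C'n}$ relators include all products of $n$ steps with high probability, and the quotient is cyclic. I do not determine the best $\alpha$.

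**Theorem B.** Let $I$ be infinite.

1. With probability at least $1-\sum_i\varepsilon(n_i)$, conclusion (2) of Theorem A holds and $G/N$ has an element of infinite order.
2. Suppose all $\mu_i$ equal one measure whose support is finite and generates $G$ as a semigroup. Then almost surely $G/N$ has no acylindrically hyperbolic quotient.

Part (1) treats a random-walk analogue of the low-temperature regime of Gromov's temperature model, discussed in [16].

### Method

Long relators may contain short ones, so the usual small cancellation conditions fail. We cut each relator into blocks of one fixed length. Two blocks rarely match, and there are only exponentially many planar patterns of matches. This yields an isoperimetric inequality for all lengths at once. Hierarchical hyperbolicity then follows from a deterministic criterion, Theorem 7.1, which has no small cancellation hypothesis.

In Sections 3–6 we assume $\mathcal E(G)=1$. Section 8 removes this assumption.

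## 2. Two geometric facts

**Lemma 2.1** (cf. [8, Proposition 5.31]). There is $K_0\ge1$ with the following property. If $r\ge1$ and $x,y,x',y'\in G$ satisfy $d(x,y)\ge K_0r$, then at most $K_0r$ elements $h$ satisfy $d(x,hx')\le r$ and $d(y,hy')\le r$.

*Proof.* Two such elements differ by an element moving $x$ and $y$ by at most $2r$. Up to an error depending only on $\delta$, that element translates the middle third of $[x,y]$ along $[x,y]$ by an integer of size $O(r)$. By acylindricity, each integer arises from boundedly many elements. ∎

View a closed edge path in $X$ as the boundary of an abstract disc. A partial pairing of its edges is *non-crossing* if the pairs can be joined by disjoint arcs in the disc. The next lemma uses Olshanskii's technique of cutting polygons (cf. [18]).

**Lemma 2.2.** There are $D,K_1\ge1$ such that every geodesic $n$-gon in $X$ has a non-crossing partial pairing of its edges with these properties:

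- at most $K_1n$ edges are unpaired;
- paired edges lie on different sides, and their union has diameter at most $D$ in $X$.

*Proof.* Degenerate sides are allowed. Suppose first that $n\le100$, and triangulate by geodesic diagonals. In each triangle, pair the edges at equal distance from a corner, up to the Gromov product at that corner. At most three edges of the triangle remain unpaired, and paired edges are uniformly close. Now follow pairs across the diagonals. The dual graph is a tree, so each chain meets each triangle at most once. This gives the required pairing, with at most $300$ unpaired edges.

Suppose $n>100$. Split the polygon into four arcs, each with at least $\lfloor n/4\rfloor$ sides. In the geodesic quadrilateral on the division points, two opposite sides come uniformly close. Each of these sides lies within $O(\log n)$ of its arc [5, III.H.1.6]. So a geodesic chord of length $O(\log n)$ joins two opposite arcs.

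The chord cuts the polygon into an $n_1$-gon and an $n_2$-gon, where
$$(n_1-4)+(n_2-4)=n-4,\qquad 1\le n_j-4\le\tfrac45(n-4).$$
Repeat until all polygons have at most $100$ sides. There are at most $n$ final polygons.

For each $k$, the $n'$-gons arising in the process with $(5/4)^k\le n'-4<(5/4)^{k+1}$ are pairwise non-nested. Hence there are at most $n(4/5)^k$ of them, and the chords have total length $O(n\sum_k(k+1)(4/5)^k)=O(n)$.

Pair the edges of each final polygon, and discard the pairs involving a chord. Each original side contributes at most one side to each final polygon, so paired edges lie on different original sides. ∎

We will use two consequences of being non-crossing. At most $2n$ pairs of sides contain paired edges, because these pairs form an outerplanar graph. Also, the pairing between two given sides reverses order.

## 3. Matches between blocks

For each $g\in G$ fix a geodesic $\gamma_g$ from $1$ to $g$. An *$L$-match* from a path $\gamma$ to a path $\gamma'$ is an element $h\in G$ such that two vertices of $\gamma$, at distance at least $L$ from each other, both lie within $D$ of $h\gamma'$.

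Let $(Z_m)$ be the random walk driven by an admissible $\mu$.

**Lemma 3.1.** There are $C$ and $\beta<1$ such that, for all $g\in G$ and all $h,h'\ne1$,
$$\mathbb P(Z_m=g)\le C\beta^m,\qquad \mathbb P(Z_mh'Z_m^{-1}=h)\le C\beta^m.$$

*Proof.* The subgroup $\Gamma_\mu$ is non-elementary and normalises no nontrivial finite subgroup. By Hull [11, Lemma 5.6 and Corollary 5.7], it contains independent loxodromics $f_1,f_2$ such that $\langle f_i\rangle$ is the maximal virtually cyclic subgroup containing $f_i$. For large $k$, the group $F=\langle f_1^k,f_2^k\rangle$ is free, and its reduced words trace quasigeodesics with constants independent of $k$.

We claim that, for large $k$, every $h\neq1$ has abelian centraliser in $F$. Otherwise $h$ fixes three points of $\partial F\subset\partial X$. After conjugating in $F$, we may assume their tripod is centred at $1$. Then $h$ moves every point of the three rays by an amount bounded independently of $k$.

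One ray begins with $f^k$, where $f=f_i^{\pm1}$. So the elements $f^{-j}hf^j$, for $0\le j\le k/2$, all move $1$ and $f^{\lfloor k/2\rfloor}$ a bounded amount. By acylindricity two of them coincide. Thus $h$ commutes with a nontrivial power of $f$, and so $h\in\langle f\rangle$. Its centraliser is then cyclic, a contradiction.

Hence $F$ acts with amenable stabilisers on $G$ by left multiplication and on $G\setminus\{1\}$ by conjugation. Neither permutation representation $\pi$ has almost $F$-invariant vectors.

Suppose $\pi(\mu)$ had spectral radius $1$. Then there would be unit vectors $v_j$ and a scalar $z$ with $|z|=1$ and $\pi(\mu)v_j-zv_j\to0$. This forces $\pi(s)v_j-zv_j\to0$ for every $s\in\operatorname{supp}\mu$. So the vectors $|v_j|$ are almost $\Gamma_\mu$-invariant, a contradiction. The probabilities in the statement are matrix coefficients of $\pi(\mu)^m$, and the lemma follows. ∎

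By Kingman's theorem, $|Z_m|/m$ converges in $L^1$ to a constant $\lambda_\mu$, which is positive [13, 10]. For bounded measures, estimates like the following appear in [12, 14, 2].

**Lemma 3.2.** Fix $\eta,\Lambda>0$. The probabilities of the following events tend to $0$ as $m\to\infty$.

(a) There is an $\eta m$-match from $\gamma_{Z_m}$ to $\gamma_v$. The convergence is uniform over fixed $v$ with $|v|\le\Lambda m$.

(b) There is an $\eta m$-match $h\ne1$ from $\gamma_{Z_m}$ to itself.

*Proof.* Parametrise $\gamma=\gamma_{Z_m}$ by length, and make it constant after its endpoint. With probability tending to $1$,
$$|Z_m|=\lambda_\mu m+o(m),\qquad \max_{j\le m}d\big(Z_j,\gamma(\lambda_\mu j)\big)=o(m).\tag{3.1}$$
To see this, fix $q$ and apply the law of large numbers to $d(1,Z_j)$ and $d(Z_j,Z_m)$ at the times $j=\lfloor am/q\rfloor$, $0\le a\le q$. Hyperbolicity gives (3.1) at those times. Between consecutive such times, the step lengths sum to $O(m/q)$ with probability tending to $1$. Now let $q\to\infty$ slowly. We bound the events only on (3.1).

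*Two unlikely configurations.* Let $k$ be at least a fixed positive multiple of $m$, and let $j+3k\le m$. Put
$$z_a=Z_{j+ak}\quad(0\le a\le3),\qquad r=\lambda_\mu k/(2K_0).$$
Condition on all steps except the $k$ steps forming $u=z_1^{-1}z_2$. This fixes $z_1^{-1}z_0$ and $z_2^{-1}z_3$. By (3.1), we need only consider the case where both have length at least $K_0r$. Each of the following events then has conditional probability at most $(K_0r)^2C\beta^k$.

(i) *For given $y_0,\dots,y_3$ determined by the conditioning, some $h$ satisfies $d(z_a,hy_a)\le r$ for all $a$.* By Lemma 2.1, each of $z_1^{-1}h$ and $z_2^{-1}h$ lies in a determined set of size at most $K_0r$. Since $u=(z_1^{-1}h)(z_2^{-1}h)^{-1}$, Lemma 3.1 gives the bound.

(ii) *Some $h\ne1$ satisfies $d(z_a,hz_a)\le r$ for all $a$.* Here $z_1^{-1}hz_1$ and $z_2^{-1}hz_2$ lie in determined sets of size at most $K_0r$, and $u$ conjugates the second to the first. Lemma 3.1 again gives the bound.

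These bounds are exponentially small, so we may sum them over polynomially many choices.

*Proof of (a).* Geodesic segments with close endpoints fellow travel. So a match produces (i), with $k=k_1:=\lfloor\eta m/(8\lambda_\mu)\rfloor$, for some $j$ and some four vertices $y_a$ of $\gamma_v$.

*Proof of (b).* A match $h$ gives an interval $J$ of times, of length at least $\eta m/(2\lambda_\mu)$, and a map $\psi(j)=b\pm j$ from $J$ to $\{0,\dots,m\}$, such that $d(Z_j,hZ_{\psi(j)})=o(m)$ on $J$.

If $|\psi(j)-j|\le k_1/(4K_0)$ throughout $J$, then (ii) occurs with $k=k_1$.

Otherwise put $k=\lfloor k_1/(24K_0)\rfloor$. Some interval $[j,j+3k]\subset J$ is disjoint from its image under $\psi$. Then (i) occurs with $y_a=Z_{\psi(j)}^{-1}Z_{\psi(j+ak)}$, and these elements depend only on steps in the image interval. ∎

## 4. The good event

Choose rationals $\lambda,\Lambda$ with $0<\lambda<\lambda_\mu<\Lambda/2$ for all $\mu\in\mathcal M$. Set
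$$\eta=\lambda/10^4,\qquad \theta=\lambda/(400\Lambda),$$
and choose $p>0$ with $2000\,p^{\theta/3}\le e^{-1}$.

Let $\ell$ be a large integer. From now on, *match* means $\eta\ell$-match, and $u$ *matches* $v$ if there is a match from $\gamma_u$ to $\gamma_v$.

Call $u\in G$ *good* if $\lambda\ell\le|u|\le\Lambda\ell$ and the only match from $\gamma_u$ to itself is $1$. Put $\xi(u)=0$ if $u$ is good, and $\xi(u)=1+|u|/(\lambda\ell)$ otherwise.

By Lemma 3.2 and the uniform integrability of $|Z_m|/m$, we can fix $\ell$ so that, for all $\mu\in\mathcal M$, all $\ell\le m<2\ell$ and all good $v$,
$$\mathbb E\,\xi(Z_m)\le\tfrac1{200},\qquad \mathbb P(Z_m\text{ matches }v)\le p,\qquad \eta\ell\ge K_1+(K_0+3)D.\tag{4.1}$$

We may assume all $n_i\ge\ell$, by taking $\varepsilon(n)\ge1$ for $n<\ell$. Put $m_i=\lfloor n_i/\ell\rfloor$. Write $w_i=u_{i,1}\cdots u_{i,m_i}$ as a product of independent *blocks*, each of at least $\ell$ and fewer than $2\ell$ steps. Let $R_i$ be the concatenation of the words labelling the geodesics $\gamma_{u_{i,j}}$.

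A *star* consists of the following data.

- A list $i_0,\dots,i_s\in I$, where $s\ge0$ and repetitions are allowed. Put $\nu=\sum_b m_{i_b}$.
- Disjoint discs $\Pi_0,\dots,\Pi_s$ in the sphere. The boundary of $\Pi_b$ is divided into intervals labelled $(i_b,1),\dots,(i_b,m_{i_b})$, in either cyclic direction.
- A set of $k\ge\theta\nu$ disjoint oriented arcs outside the discs, starting in $k$ different intervals of $\partial\Pi_0$. Each arc ends in an interval of some disc, possibly $\Pi_0$, whose label differs from its starting label. Every $\Pi_b$ with $b\ge1$ receives an arc.

The star *occurs* if, for each arc from a label $x$ to a label $y$, the blocks $u_x,u_y$ are good and $u_x$ matches $u_y$.

Call the family *regular* if:

**(G1)** $\sum_j\xi(u_{i,j})\le m_i/100$ for every $i$;

**(G2)** no star occurs.

**Proposition 4.1.** There is a function $\varepsilon(n)\to0$ such that every random family, finite or infinite, is regular with probability at least $1-\sum_i\varepsilon(n_i)$. Under exponential moments, $\varepsilon$ decays exponentially.

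*Proof.* By (4.1) and the law of large numbers, (G1) fails for a given $i$ with probability at most $\tau(n_i)$, where $\tau(n)\to0$. Under exponential moments, Chernoff's bound makes $\tau$ exponentially small.

Fix a star. Its $k$ starting labels are distinct. Join two of them if an arc goes from one to the other. This graph has no loops, and each subgraph has at most as many edges as vertices, so it is 3-colourable. Take a colour class of size at least $k/3$, and condition on all blocks outside it. The arcs starting in this class then give independent events, each of probability at most $p$. So the star occurs with probability at most $p^{\theta\nu/3}$.

Next we count stars. Collapsing the discs gives a connected planar map with $k\le\nu$ edges, which we root at $\Pi_0$. There are at most $12^k$ rooted planar maps with $k$ edges [20]. For each of them, fix an ordering of the vertices beginning with the root vertex, and list the discs in that order. There are at most $2^k$ orientations of the arcs.

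Consider a vertex of degree $d$ whose disc has $m$ intervals. The labels of its half-edges are determined by a cyclic direction, a first half-edge, and the number of half-edges in each interval. This gives at most $2d\cdot2^{m+d-1}\le2^{m+2d}$ possibilities. So each ordered list accounts for at most
$$\sum_{k\le\nu}12^k\,2^k\,2^{\nu+4k}\le2000^\nu$$
patterns. By the choice of $p$, their total probability is at most $e^{-\nu}$.

Put $\sigma=\sum_ie^{-m_i}$. Summing over lists, (G2) fails with probability at most $\min\{1,\sum_{s\ge0}\sigma^{s+1}\}\le2\sigma$. Take $\varepsilon(n)=\tau(n)+2e^{-\lfloor n/\ell\rfloor}$. ∎

## 5. The isoperimetric inequality

Fix a regular family. Let $W$ be a concatenation of at most four geodesic words, and suppose
$$W=_G\prod_{a=1}^t h_aw_{i_a}^{e_a}h_a^{-1},\qquad e_a=\pm1.\tag{5.1}$$
Call this expression *reduced* if $W$ has no such expression whose multiset of pairs $(i_a,e_a)$ is obtained by deleting $(i,1)$ and $(i,-1)$ for some $i$. Any expression can be replaced by a reduced one with the same exponent sum for each index.

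**The labelled surface.** Represent (5.1) by a sphere $\Sigma$ with $t+1$ holes. Its oriented boundary circles $C_0,C_1,\dots,C_t$ are subdivided and labelled by $W^{-1},R_{i_1}^{e_1},\dots,R_{i_t}^{e_t}$. If $W$ is empty, $C_0$ carries one vertex and the trivial label.

The labels extend to a homomorphism $\phi$ to $G$ from the fundamental groupoid of $\Sigma$, based at the boundary vertices. Conversely, such a homomorphism yields an expression (5.1). Put
$$M=\sum_{a\ge1}m_{i_a},\qquad P=\sum_{a\ge1}|C_a|.$$
By (G1), $P\ge0.99\lambda\ell M$, and the blocks that are not good contain at most $\lambda\ell M/100$ edges.

**The polygon.** A *cut system* is a set of $t$ simple arcs between boundary vertices, with disjoint interiors, joining the circles in the pattern of a tree. Following an idea of [18], choose a cut system minimising the sum of the lengths $|\phi(\omega)|$ of its arcs $\omega$.

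Label the cuts by geodesic words and cut $\Sigma$ open. The result is a disc, whose boundary maps to a geodesic polygon in $X$. Its sides are the two copies of each cut, together with the pieces into which the cuts divide the blocks and the factors of $W$. There are at most $M+4+4t\le5M+4$ sides.

Apply Lemma 2.2. Call a pair of edges *heavy* if both lie on circles and their two sides share at least $\eta\ell$ pairs. In that case, each of the two sides has two vertices at least $\eta\ell$ apart that lie within $D$ of the other side.

**Lemma 5.1.** At most $\lambda\ell(M+1)/400$ edges of $C_0\cup\dots\cup C_t$ do not belong to a heavy pair.

*Proof.* Suppose a vertex $z$ of a copy $[x,y]$ of a cut lies within $D$ of a polygon vertex $z'$ belonging to a circle. Deleting the cut splits the tree in two. Say the circle of $z'$ is in the same part as the circle of $y$.

Replacing the cut by an arc in the disc from $x$ to $z'$ gives another cut system. By minimality, $d(x,y)\le d(x,z')\le d(x,z)+D$, and so $d(z,y)\le D$. Hence at most $4Dt$ circle edges are paired with edges of cuts.

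Add the unpaired edges, and the edges in pairs whose sides share fewer than $\eta\ell$ pairs. The total is at most
$$(D+K_1+4\eta\ell)(5M+4)\le25\eta\ell(M+1).\qquad∎$$

**Proposition 5.2.** If (5.1) is reduced, at least $0.9P$ edges of $C_1\cup\dots\cup C_t$ are heavily paired with edges of $C_0$. In particular, with $c=\lambda/3$,
$$|W|\ge c\sum_{a=1}^t n_{i_a}.\tag{5.2}$$

*Proof.* Assume $t\ge1$.

*Step 1: no heavy pair joins two good blocks with the same label $(i,j)$.*

Suppose one does, and put $u=u_{i,j}$. The labelling places the two sides on translates $h\gamma_u$ and $h'\gamma_u$. Then $h^{-1}h'$ is a match from $\gamma_u$ to itself, so $h=h'$.

The pairing reverses order and $\eta\ell>2D+1$, so the two sides traverse $h\gamma_u$ in opposite directions. They therefore lie on different circles $C_a,C_b$, with $i_a=i_b=i$ and $e_a=-e_b$.

Join the two sides by an arc in the disc. Let $w$ be the cyclic conjugate of $w_i$ beginning with $u$. The simple closed curve surrounding $C_a$, $C_b$ and the arc has $\phi$-value conjugate to $(hwh^{-1})(hw^{-1}h^{-1})=1$. Cutting along this curve and capping it with a disc removes $C_a$ and $C_b$. This contradicts reducedness.

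*Step 2: there are at most $\lambda\ell M/100$ heavy pairs between good blocks.*

Suppose there are more. Order $C_1,\dots,C_t$ so that $m_{i_a}$ is nondecreasing. Orient each such pair from the later circle to the earlier one, or arbitrarily if the circles coincide.

A good block has at most $\Lambda\ell$ edges. So at least $\lambda M/(100\Lambda)=4\theta M$ of the $M$ block occurrences contain the start of a pair. Keep one pair for each of these occurrences, and draw the kept pairs as disjoint arcs in $\Sigma$.

Let $k_a$ be the number of arcs starting on $C_a$. Let $\nu_a$ be $m_{i_a}$ plus the sum of $m_{i_b}$ over the other circles $C_b$ that these arcs reach. The circles, with adjacency given by the arcs, form a simple planar graph. For each integer $y\ge1$, the subgraph on the circles with $m_{i_a}\ge y$ has at most three times as many edges as vertices. Summing over $y$ gives
$$\sum_a\nu_a\le M+\sum_{\{a,b\}\text{ adjacent}}\min(m_{i_a},m_{i_b})\le4M.$$
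Hence $k_a\ge\theta\nu_a$ for some $a$. By Step 1, the arcs starting on $C_a$ form a star, and this star occurs. This contradicts (G2).

*Step 3.* A relator edge that is not heavily paired with $C_0$ falls into one of three classes. It belongs to no heavy pair, or to a pair involving a block that is not good, or to a pair counted in Step 2. The number of such edges is at most
$$\left(\tfrac1{200}+\tfrac2{100}+\tfrac2{100}\right)\lambda\ell M\le0.1P.$$
Finally, $|W|\ge0.9P\ge0.89\lambda\ell M$ and $n_i<2\ell m_i$. This gives (5.2). ∎

## 6. The action on the quotient

Fix a finite regular family. Write $\bar X=X/N$, and use bars for images.

Since $X$ is hyperbolic, there is $L_0$ such that the relations of $G$ of length at most $L_0$ give a presentation with a linear isoperimetric inequality. Call these the *short relations*. Measure area in $G/N$ using the short relations and the words $R_i$. In this section, implied constants may depend on the family.

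**Proposition 6.1.** Loops of length $L\ge2$ in $\bar X$ have area $O(L\log L)$. Consequently $\bar X$ is hyperbolic.

*Proof.* Put $L_1=\max|R_i|$. Let $W$ be a word of length $L$ representing an element of $N$. At a cost of $O(L)$ in area, make $W$ geodesic in $X$. Choose an expression (5.1) with $t$ minimal. It is reduced, so $t\le L/c$.

By Proposition 5.2, at least $0.9P/L_1\ge\kappa t$ circles have an edge paired with $C_0$, where $\kappa=0.9/L_1$. Choose one such pair for each of these circles. We obtain arcs from these circles to $C_0$, with disjoint interiors and with $\phi$-values of length at most $D$.

Cut $\Sigma$ along these arcs only. The new surface has at most $(1-\kappa)t$ relator circles. Its outer word $W'$ arises from $W$ by inserting at most $t$ conjugates of relators, each of length at most $L_1+2D$. Thus
$$\operatorname{Area}(W)\le\operatorname{Area}(W')+t,\qquad |W'|\le|W|+(L_1+2D)t.$$

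Repeat with $W'$. Since $t$ decreases geometrically, there are $O(\log L)$ rounds and all the words have length $O(L)$. Each round costs $O(L)$, which gives the area bound.

A geodesic space with a subquadratic isoperimetric inequality is hyperbolic, with no properness assumption ([4]; see also [5, III.H.2]). ∎

**Proposition 6.2.** The action of $G/N$ on $\bar X$ is acylindrical.

*Proof.* Fix $r\ge0$ and an integer $T>16r+\lambda\ell$. For $\bar x$ with $d(1,\bar x)=T$, we bound the number of $\bar b$ moving both $1$ and $\bar x$ by at most $r$, uniformly in $\bar x$. This suffices: in a hyperbolic space, an isometry that moves both ends of a geodesic a bounded amount moves all its points a bounded amount.

Let $U$ be a word of length $T$ representing $\bar x$. Let $\zeta$ and $\zeta_i$ be the paths from $1$ in $X$ labelled $U$ and $R_i$. Given $\bar b$, there are geodesic words $B,B'$ of length at most $r$ such that $B$ represents $\bar b$ and $W=BUB'U^{-1}$ lies in $N$.

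Apply Section 5 to a reduced expression for $W$. Call the two copies of $U$ in $C_0$ the *rails*. Since $\phi(\pi_1\Sigma)\subset N$, the circles map to $\bar X$ compatibly with $\phi$. Normalise this map so that the rails go to the geodesics $\bar\zeta$ and $\bar b\bar\zeta$.

We claim that either the rails are heavily paired with each other, or some relator circle is heavily paired with both rails. Suppose not.

The image of $C_a$ has diameter at most $|C_a|/2$. Since the rails are geodesic in $\bar X$, at most $|C_a|/2+2D\le0.6|C_a|$ edges of $C_a$ are paired with any one rail. Proposition 5.2 gives $0.9P\le0.6P+2r$, and so $P\le7r$.

A rail is not heavily paired with itself, because it is geodesic and the pairing reverses order. Counting the edges of one rail with Lemma 5.1 gives
$$T\le P+2r+\lambda\ell(M+1)/400\le16r+\lambda\ell.$$
This contradiction proves the claim.

Let $Q$ be the set of matches from $\zeta$ to $\zeta$ or to some $\zeta_i$. By Lemma 2.1 and (4.1), $|Q|$ is bounded in terms of $T$ and the family.

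In the first case of the claim, $\bar b\in\bar Q$. In the second case, the circle maps to some $\bar k\bar\zeta_i$, where $\bar k\in\bar Q$ and $\bar b^{-1}\bar k\in\bar Q$. So in either case $\bar b\in\bar Q\cup\bar Q\bar Q^{-1}$. ∎

## 7. A criterion for hierarchical hyperbolicity

We use the axioms for (relative) HHGs as listed in [1, §4.1]. Let $(G,\mathfrak S)$ be a (relative) HHG with maximal domain $S$. As in [1], arrange that $\mathcal CS=X$ is a hyperbolic Cayley graph and $\pi_S=\mathrm{id}$. Take the finite generating set of $G$ among the generators of $X$.

Let $E\ge L_0$ be a positive integer hierarchy constant. For $U\ne S$ write $\rho_U=\rho^U_S\subset G$. We abbreviate the bounded geodesic image axiom to BGI.

**Theorem 7.1.** Let $N$ be the normal closure of finitely many words $R_i$. Suppose that:

- $|g|\ge1000E$ for all $g\in N\setminus\{1\}$;
- $\bar X=X/N$ is hyperbolic;
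- loops of bounded length in $\bar X$ have bounded area with respect to the short relations and the $R_i$.

Then $G/N$ is a (relative) HHG with index set $\mathfrak S/N$ and top-level space $\bar X$. The other coordinate spaces are unchanged.

As in [3] and [1], we define projections using nearly minimal lifts. The new ingredient is Lemma 7.2.

### Lifts

Balls of radius $200E$ in $X$ map isometrically onto balls in $\bar X$. Distinct $N$-translates of $\rho_U$ are at least $999E$ apart, and $N$ acts freely on $\mathfrak S\setminus\{S\}$.

If $U,V\ne S$ are not transverse, then $d(\rho_U,\rho_V)\le2E$, by consistency or partial realisation. This gives:

**(F1)** If $n\in N$, and $U$ and $nU$ are joined by a chain of at most three non-transverse pairs in $\mathfrak S\setminus\{S\}$, then $n=1$.

Call $x\in G$ *$U$-short* if $d(o,x)\le d(\bar o,\bar x)+100E$ for all $o\in\rho_U$. Every $\bar x$ has a $U$-short lift. Call a geodesic in $X$ *tight* if it projects to a geodesic. The triangle inequality gives:

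**(F2)** If $x$ and $\rho_U$ lie in the $25E$-neighbourhood of a tight geodesic, then $x$ is $U$-short. At most one lift $U$ of a given $\bar U$ has $\rho_U$ in that neighbourhood.

**Lemma 7.2.** There is $K$ with the following property. Let $x,y$ be $U$-short. Suppose that $\bar x=\bar y$, or that some geodesic $[\bar x,\bar y]$ has distance greater than $10E$ from $\bar\rho_U$. Then $\operatorname{diam}(\pi_U(x)\cup\pi_U(y))\le K$.

*Proof.* Fix $o\in\rho_U$. If $\bar x=\bar y$ lies within $11E$ of $\bar o$, then $x$ and $y$ lie within $111E$ of $o$, so $x=y$. We may therefore assume that $[\bar x,\bar y]$ avoids the closed ball $B=B(\bar o,10E)$.

*Step 1: a loop of bounded length.*

The geodesics $[o,x]$ and $[o,y]$ project to $(1,100E)$-quasigeodesics. With $[\bar x,\bar y]$, these form a $\Delta$-slim triangle, for a uniform integer $\Delta$. We claim that initial segments of the two projections, of bounded length, are joined at their ends by a path of bounded length avoiding $B$.

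Let $x'\in[o,x]$ be at distance $\min\{110E+\Delta+1,\ d(o,x)\}$ from $o$, and define $y'$ likewise. Either $x'=x$, or $d(\bar o,\bar x')>10E+\Delta$. In both cases, a path of length at most $\Delta$ avoiding $B$ joins $\bar x'$ to $[\bar x,\bar y]$ or to the projection of $[o,y]$. The same holds symmetrically for $\bar y'$.

If either path reaches the other projection, the claim holds. Otherwise join the two paths along $[\bar x,\bar y]$. The joining segment has bounded length, since its ends are at bounded distance from $\bar o$. This proves the claim.

The resulting loop bounds a van Kampen diagram with a bounded number of edges.

*Step 2: a parity argument.*

For a vertex $v$ of the diagram, let $\|v\|$ be the distance from its image to $\bar o$. If $\|v\|\le200E$, let $\tilde v$ be the lift of that image to $B(o,200E)$.

Call an edge *tame* if both its ends have norm at most $12E$, and either both have norm at least $3E$ or its label occurs in some $R_i^{\pm1}$. Along a tame edge, $\pi_U(\tilde v)$ moves a bounded amount. In the first case this follows from BGI. In the second it follows from the coarse Lipschitz property of $\pi_U$, because only finitely many labels occur in the $R_i$.

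Call an edge *crossing* if its ends have norms $10E$ and $10E+1$. Crossing edges are tame. The boundary loop traverses crossing edges exactly twice: once at an edge $e_x$ coming from $[o,x]$, and once at an edge $e_y$ coming from $[o,y]$. Let $\Omega$ be the component of the union of tame edges that contains $e_x$.

The boundary of each face traverses crossing edges of $\Omega$ an even number of times:

- If a short face contains a crossing edge, then all its edges are tame. So all or none of its crossing edges lie in $\Omega$.
- On a face labelled by a relator, the crossing edges are paired by the maximal subpaths of norm at most $10E$, and these subpaths are tame.

Summing over faces modulo $2$ shows that $e_y\in\Omega$. Since $\Omega$ has boundedly many edges, the points of $[o,x]$ and $[o,y]$ at distance $10E$ from $o$ have boundedly close projections to $\mathcal CU$. Applying BGI to the remaining parts of the two geodesics finishes the proof. ∎

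### Proof of Theorem 7.1

**The structure.** Put $\mathcal C\bar S=\bar X$ and $\pi_{\bar S}=\mathrm{id}$. For $U\ne S$ put $\mathcal C\bar U=\mathcal CU$, identifying different lifts by the free $N$-action. Let $\pi_{\bar U}(\bar x)$ be the union of the sets $\pi_U(x)$ over the $U$-short lifts $x$ of $\bar x$.

Declare two domains nested, or orthogonal, if they have lifts in that relation. For $V\ne S$ let
$$\mathbf P_V=\{x\in G:\ d_W(x,\rho^V_W)\le E\text{ whenever }V\sqsubsetneq W\text{ or }V\pitchfork W\}.$$
This set is nonempty by partial realisation, and it lies within $E$ of $\rho_V$. Define $\rho^{\bar V}_{\bar W}=\pi_{\bar W}(\bar{\mathbf P}_V)$.

All these definitions are $G/N$-equivariant, and there are finitely many orbits of domains.

**Comparison with $G$.** Write $\approx$ for equality up to a uniformly bounded error. We record three facts about domains other than $S$.

**(a)** If $x$ is $U$-short, then $\pi_{\bar U}(\bar x)\approx\pi_U(x)$. This follows from Lemma 7.2. In particular, projections of points are uniformly bounded.

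**(b)** Suppose $\bar V\sqsubsetneq\bar W$ or $\bar V\pitchfork\bar W$. Suppose also that $\rho_V$ and $\rho_W$ lie in the $20E$-neighbourhood of a tight geodesic. By (F2), $V$ and $W$ are in the same relation as their images, and all points of $\mathbf P_V$ are $W$-short. Hence $\rho^{\bar V}_{\bar W}\approx\rho^V_W$. Such lifts always exist, so relative projections are uniformly bounded.

**(c)** Given $\bar x,\bar y$, choose a tight geodesic $[x,y]$ between lifts. Call $U$ *near* if $d(\rho_U,[x,y])\le10E$.

- If $\bar U$ has no near lift, then $d_{\bar U}(\bar x,\bar y)\le K$, by Lemma 7.2.
- If $d_U(x,y)\ge E$, then $U$ is near, by BGI.
- If $U$ is near and $U\sqsubseteq W\ne S$, then $\rho_W$ lies within $14E$ of $[x,y]$. So $x$ and $y$ are $W$-short, and $d_{\bar W}(\bar x,\bar y)\approx d_W(x,y)$.

We now verify the axioms.

*Relations, complexity and containers.* By (F1), nesting is a partial order and excludes orthogonality. Also by (F1), chains and pairwise orthogonal families lift to families of the same kind. Orthogonality passes to nested domains because it does so in $\mathfrak S$.

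Suppose $U\sqsubseteq W$, $\bar V\sqsubseteq\bar W$ and $\bar V\perp\bar U$. The lift of $\bar V$ orthogonal to $U$ is nested in $W$, trivially if $W=S$ and by (F1) otherwise. So containers project to containers.

*Hyperbolicity.* This holds for $\bar S$ by assumption. The other spaces are unchanged, and $\bar U$ is minimal exactly when $U$ is.

*Partial realisation.* The case of the family $\{\bar S\}$ is trivial. Otherwise lift the given family to pairwise orthogonal domains $V_j$, and realise the given coordinates by $x\in G$. Then $x\in\mathbf P_{V_j}$, and $x$ is $V_j$-short, for every $j$. So $\bar x$ has the required properties by definition.

*Projections.* They are coarsely onto by partial realisation. They are coarsely Lipschitz by (c), applied to edges labelled by the finite generating set.

*Consistency.* Let $\bar U\pitchfork\bar V$, and let $\bar x\in G/N$. Take $z\in\mathbf P_V$ and a tight geodesic $[z,x]$. If $\bar U$ has no near lift, then $d_{\bar U}(\bar x,\rho^{\bar V}_{\bar U})\le K$. If $U$ is a near lift, then (a) and (b) reduce the inequality to the one for $U,V,x$.

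For the second consistency condition, take lifts $U\sqsubseteq V$. The case $\bar W=\bar S$ is immediate. Otherwise choose $W$ so that a tight geodesic joins $\rho_V$ to $\rho_W$, and apply (b) to both $U$ and $V$.

*Bounded geodesic image.* For $\bar W=\bar S$ this is Lemma 7.2. Suppose $\bar V\sqsubsetneq\bar W\ne\bar S$ and $d_{\bar V}(\bar x,\bar y)$ is large. By (c), there is a near lift $V$ with $d_V(x,y)\ge E$. Choose the lift $W\sqsupseteq V$.

Geodesics from $\pi_W(x)$ to $\pi_W(y)$ pass within $E$ of $\rho^V_W$. By (a), (b) and the hyperbolicity of $\mathcal CW$, geodesics from $\pi_{\bar W}(\bar x)$ to $\pi_{\bar W}(\bar y)$ pass uniformly close to $\rho^{\bar V}_{\bar W}$.

*Uniqueness.* Suppose $d_{\bar U}(\bar x,\bar y)\le r$ for all $\bar U$. For the lifts in (c), we have $d(x,y)\le r$, and every $d_U(x,y)$ is bounded in terms of $r$. Uniqueness in $G$ bounds the word distance from $x$ to $y$, and hence from $\bar x$ to $\bar y$.

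*Large links.* Fix $\bar W,\bar x,\bar y$. By (c), each $\bar U\sqsubsetneq\bar W$ with $d_{\bar U}(\bar x,\bar y)$ large has a near lift $U$ with $d_U(x,y)>E$. If there is no such $\bar U$, there is nothing to prove.

Otherwise all these lifts are nested in a single lift $W$ of $\bar W$. This is trivial if $W=S$, and follows from (c) and (F2) if not. Moreover $d_W(x,y)\approx d_{\bar W}(\bar x,\bar y)$. So the images of the domains given by the large links axiom for $W,x,y$ satisfy the axiom in the quotient. ∎

## 8. Proofs of the main theorems

**Reduction to $\mathcal E(G)=1$.** Put $G'=G/\mathcal E(G)$ and $X'=X/\mathcal E(G)$. The map $X\to X'$ is an equivariant quasi-isometry, $G'$ acts acylindrically on $X'$, and $\mathcal E(G')=1$. The measures push forward to admissible measures.

Let $N'$ be the image of $N$. The map $G/N\to G'/N'$ has finite kernel. So Theorem A(1), Theorem A(2) and Theorem B(1) pass from $G'$ to $G$.

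For Theorem A(3), we use [1, Theorem A.1] and its proof: the quotient of a (relative) HHG by a finite normal subgroup is a (relative) HHG, whose top-level space is the quotient of the original one. A structure on $G'/N'$ then pulls back to $G/N$. So we may assume $\mathcal E(G)=1$.

**Proof of Theorems A and B(1).** Take $\varepsilon$ from Proposition 4.1. Add two further independent walks $v_1,v_2$ of length $n$ to the family. The enlarged family is regular with probability at least $1-\sum_i\varepsilon(n_i)-2\varepsilon(n)$. In that case the original family is regular too.

Every element of $v_1^{-j}v_2^kN$ has a reduced expression over the enlarged family in which $v_1$ and $v_2$ have exponent sums $-j$ and $k$. So (5.2) gives
$$d_{\bar X}(\bar v_1^{\,j},\bar v_2^{\,k})\ge c(|j|+|k|)\qquad\text{for all }j,k\in\mathbb Z.\tag{8.1}$$
Let $n\to\infty$. We conclude that, with probability at least $1-\sum_i\varepsilon(n_i)$, the original family is regular and $G/N$ contains two elements satisfying (8.1).

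On this event, (5.2) gives A(2), and (8.1) gives elements of infinite order. This proves B(1).

Suppose now that the family is finite. By Propositions 6.1 and 6.2, $\bar X$ is hyperbolic and the action is acylindrical. By (8.1) there are two independent loxodromics. This proves A(1).

For A(3), increase $\varepsilon(n)$ to at least $1$ for the finitely many $n$ with $cn<1000E$. Then A(2) gives the first hypothesis of Theorem 7.1, and Proposition 6.1 gives the other two. ∎

**Proof of Theorem B(2).** Suppose some length $n\ge1$ occurs infinitely often. Then almost surely every product of $n$ elements of $\operatorname{supp}\mu$ is killed, and $G/N$ is cyclic. So assume $n_i\to\infty$.

Let $H$ be any acylindrically hyperbolic quotient of $G$. Passing to $H/\mathcal E(H)$, we may assume $\mathcal E(H)=1$. Choose a hyperbolic Cayley graph of $H$ with a non-elementary acylindrical action. The image of $\mu$ is admissible, so Section 4 provides constants $\lambda,\Lambda,\ell$ for $H$.

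Define the *type* of these choices to consist of the rationals $\lambda,\Lambda$, the integer $\ell$, and the following data about the finitely many words in $\operatorname{supp}\mu$ with length in $[\ell,2\ell)$:

- the lengths of their images in the chosen Cayley graph;
- which images are good;
- which pairs of images match.

There are only countably many types, even if there are uncountably many $H$.

Whether the one-element family $\{w_i\}$ is regular in $H$ depends only on the steps of $w_i$ and on the type. For a fixed type, its probability tends to $1$ as $n_i\to\infty$, by Proposition 4.1. So almost surely, for every type, some $\{w_i\}$ is regular.

Apply (5.2) with $t=1$. It shows that this $w_i$ is nontrivial in every $H$ of that type. Hence no such $H$ is a quotient of $G/N$. ∎
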